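# A Short Proof of Exact Minimaxity for Horseshoe Prediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhai and Ročková (2026) showed that the Horseshoe predictive density, calibrated to a known sparsity level, attains the exact asymptotic minimax Kullback–Leibler risk in the sparse Gaussian sequence model. We give a short, elementary proof of their theorem. Up to a bounded error, the negative logarithm of the Horseshoe marginal density is the minimum of a quadratic and a logarithm. One derivative bound for this explicit function then controls the risk at every signal size. The resulting inequality holds in finite samples, has a smaller remainder, and gives the exact constant for a wider range of calibrations. The same estimates prove their second theorem, on the hierarchical Horseshoe, and show that this prior is exactly minimax under unknown sparsity with no theta-min condition.

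## 1 Introduction

In the sparse Gaussian prediction problem, we observe $\boldsymbol Y\sim N_n(\boldsymbol\theta,I_n)$ and must report a density $\hat p(\cdot\mid\boldsymbol Y)$ for an independent future vector $\tilde{\boldsymbol Y}\sim N_n(\boldsymbol\theta,rI_n)$. The variance ratio $r\in(0,\infty)$ is fixed. The mean lies in $\Theta_n(s_n)=\{\boldsymbol\theta\in\mathbb R^n:\|\boldsymbol\theta\|_0\le s_n\}$, where $1\le s_n\le n$ is an integer. Write $\phi_w$ for the centered Gaussian density with covariance $wI$, in any dimension, and put $\phi=\phi_1$. The predictive Kullback–Leibler (KL) risk is
$$
\rho_n(\boldsymbol\theta,\hat p)=\mathbb E\log\frac{\phi_r(\tilde{\boldsymbol Y}-\boldsymbol\theta)}{\hat p(\tilde{\boldsymbol Y}\mid \boldsymbol Y)} .
$$
Throughout, $Z$ and $\boldsymbol Z$ are standard Gaussian, and
$$
v=\frac r{1+r},\qquad b=v^{-1/2}>1,\qquad L_n=\log\frac n{s_n}.
$$
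Mukherjee and Johnstone (2015) proved that, as $s_n/n\to0$,
$$
\inf_{\hat p}\sup_{\boldsymbol\theta\in\Theta_n(s_n)}\rho_n(\boldsymbol\theta,\hat p)\sim\frac{s_nL_n}{1+r}. \tag{1.1}
$$
We use (1.1) only as the benchmark for our upper bounds.

The value (1.1) was first attained by a thresholding rule. Mukherjee and Johnstone (2022) attained it with Bayes rules for discrete priors and, over bounded parameter sets, for priors with a uniform slab. Ročková (2023) obtained the minimax rate with Laplace slabs, including hierarchical versions that adapt to $s_n$.

The Horseshoe prior of Carvalho, Polson and Scott (2010) is a continuous alternative. Given a global scale $\tau>0$, its coordinates are independent, with
$$
\theta_i\mid\lambda_i,\tau\sim N(0,\lambda_i^2\tau^2),\qquad \lambda_i\sim C^+(0,1), \tag{1.2}
$$
where $C^+(0,1)$ has density $2/\{\pi(1+\lambda^2)\}$ on $(0,\infty)$. Its behavior under quadratic loss is well understood. Van der Pas et al. (2014, 2017) established rates, and Ghosh and Chakrabarti (2017) obtained the sharp constant. Han (2026) and Wakayama (2026) give higher-order and adaptive refinements.

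The predictive theory is due to Zhai and Ročková (2026). Their main result (their Theorem 2.1) concerns the posterior predictive density $\hat p_\tau$ under (1.2). It states that for $\tau_{n,\alpha}=(s_n/n)L_n^\alpha$ with $\alpha\in[0,1/2]$, as $s_n/n\to0$,
$$
\sup_{\boldsymbol\theta\in\Theta_n(s_n)}\rho_n(\boldsymbol\theta,\hat p_{\tau_{n,\alpha}})\le\Big(1+\frac{2}{\sqrt\pi\,L_n^{1/2-\alpha}}\Big)\frac{s_nL_n}{1+r}+\tilde C_n . \tag{1.3}
$$
Here $\tilde C_n$ is an explicit, eventually positive remainder of order $s_n\log L_n$. Their proof, the only one we know of, estimates ratios of confluent hypergeometric integrals. It splits both the signal case and the noise case by the size of the observation, and splits one branch again at $r=1$. The noise case also uses a Gaussian-mixture bound on the loss, which they call spectroscopy.

Our first contribution is a proof of (1.3) without these steps. We replace the log-marginal density once, uniformly in the observation, by an explicit function. The signal risk then follows from a bound on the derivative of that function, and the noise risk follows from Jensen's inequality.

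Our second contribution concerns unknown $s_n$. Under a theta-min condition, Zhai and Ročková bound the risk of a hierarchical Horseshoe by locating the posterior of $\tau$. We compare marginal densities directly and never examine that posterior. This gives a stronger bound on their restricted class, and exact minimaxity on all of $\Theta_n(s_n)$.

Section 2 treats fixed $\tau$, Section 3 treats the hierarchical prior, and Section 4 concludes. Appendices A and B contain the whole proof of (1.3). Appendices C and D contain the adaptive proof. None of the proofs relies on a cited result.

## 2 The Separable Horseshoe Prior

Under (1.2), each observation has marginal density
$$
m_\tau(y)=\mathbb E\,\phi_{1+\lambda^2\tau^2}(y),\qquad\lambda\sim C^+(0,1).
$$
We first express the risk through $m_\tau$, and then replace $m_\tau$ by an elementary function.

### 2.1 Risk as a Difference of Log-Marginals

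The following identity is a rescaled form of one due to George, Liang and Xu (2006). It is equivalent to the risk decompositions used in the predictive papers cited above.

**Lemma 2.1 (Risk identity).** *Let $\Pi$ be a proper prior on $\mathbb R^n$ with predictive density $\hat p_\Pi$. For $a>0$, let $M_a$ be the density of $a\boldsymbol\mu+\boldsymbol Z$, where $\boldsymbol\mu\sim\Pi$ is independent of $\boldsymbol Z$. Then*
$$
\rho_n(\boldsymbol\theta,\hat p_\Pi)=\mathbb E\log M_1(\boldsymbol\theta+\boldsymbol Z)-\mathbb E\log M_b(b\boldsymbol\theta+\boldsymbol Z).
$$

The proof is in Appendix A.1. For the prior (1.2) we have $M_a(\boldsymbol x)=\prod_i m_{a\tau}(x_i)$. Hence $\rho_n(\boldsymbol\theta,\hat p_\tau)=\sum_i\rho(\theta_i,\hat p_\tau)$, where
$$
\rho(\theta,\hat p_\tau)=\mathbb E\log m_\tau(\theta+Z)-\mathbb E\log m_{b\tau}(b\theta+Z). \tag{2.1}
$$

### 2.2 Phase Transition in the Marginal Density

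For small $\tau$, the marginal is known to resemble a Gaussian density with a Cauchy tail of weight $\tau$; see van der Pas et al. (2017) for asymptotic expansions. We need only a crude version of this fact, valid for all $y$ and $\tau$. Define
$$
f_\tau(y)=\min\Big\{\frac{y^2}2,\ \log\frac{1+y^2}{\tau}\Big\}.
$$
This function is even in $y$ and nonincreasing in $\tau$.

**Lemma 2.2 (Marginal bounds).** *For all $\tau>0$ and $y\in\mathbb R$,*
$$
m_\tau(y)\ge\frac{\phi(y)}{1+\tau} \tag{2.2}
$$
*and*
$$
\frac{e^{-f_\tau(y)}}{\pi(1+\tau^2)}\le\sqrt{2\pi}\,m_\tau(y)\le5\,e^{-f_\tau(y)}. \tag{2.3}
$$

The proof is in Appendix A.2.

Now let $0<\tau\le1$. The map $x\mapsto x/2-\log(1+x)$ vanishes at zero, decreases on $[0,1]$, and then increases to infinity. So there is a unique $\zeta=\zeta_\tau>0$ with
$$
\zeta^2/2=\log(1/\tau)+\log(1+\zeta^2).
$$
The function $f_\tau$ follows its quadratic branch on $|y|\le\zeta$ and its logarithmic branch elsewhere. The inequality $\log(1+x)\le1+x/4$ gives $\zeta^2\le4\log(e/\tau)$. Substituting this back into the defining equation yields
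$$
\zeta^2/2\le\ell(\tau)+\log5,\qquad\text{where }\ \ell(\tau)=\log\frac1\tau+\log\log\frac e\tau. \tag{2.4}
$$

By (2.1) and (2.3), the risk is at most a constant plus
$$
D_\tau(\theta)=\mathbb E\big[f_\tau(b\theta+Z)-f_\tau(\theta+Z)\big].
$$
The minimax constant is already visible in this expression. Without $Z$, the difference grows like $(b^2-1)\theta^2/2$ until $b|\theta|$ reaches $\zeta$. At that point it equals $(1-v)\zeta^2/2$, and $1-v=1/(1+r)$. The next lemma shows that the noise and the logarithmic branch add at most a constant.

**Lemma 2.3 (Dilation bound).** *For $0<\tau\le1$ and $\theta\in\mathbb R$,*
$$
D_\tau(\theta)\le\frac{1-v}2\,\mathbb E\big[(\zeta+Z)^2\,\mathbf 1\{\zeta+Z>|\theta|\}\big]+3\log b. \tag{2.5}
$$
*In particular,*
$$
D_\tau(\theta)\le\frac{\ell(\tau)}{1+r}+3+3\log b. \tag{2.6}
$$

The proof is in Appendix A.3.

### 2.3 Exact Minimaxity of the KL Risk

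The three lemmas give the main theorem in a finite-sample form.

**Theorem 2.1.** *Under the Horseshoe prior (1.2), for all $r>0$, $1\le s_n\le n$ and $0<\tau\le1$,*
$$
\sup_{\boldsymbol\theta\in\Theta_n(s_n)}\rho_n(\boldsymbol\theta,\hat p_\tau)\le\frac{s_n\,\ell(\tau)}{1+r}+(7+5\log b)\,s_n+bn\tau. \tag{2.7}
$$
*In particular, if $\alpha\in[0,1)$ and $L_n\ge1$, then*
$$
\sup_{\boldsymbol\theta\in\Theta_n(s_n)}\rho_n(\boldsymbol\theta,\hat p_{\tau_{n,\alpha}})\le\frac{s_nL_n}{1+r}+s_n\Big\{\frac{\log(1+L_n)}{1+r}+bL_n^\alpha+7+5\log b\Big\}. \tag{2.8}
$$

The proof is in Appendix B.

*Remark 2.1.* Theorem 2.1 contains (1.3) at full strength. As $s_n/n\to0$, the quantity in braces in (2.8) is $o(L_n^{1/2+\alpha})$. It is therefore eventually smaller than $2L_n^{1/2+\alpha}/\{\sqrt\pi(1+r)\}$. Thus (1.3) holds for every fixed $r$ and every $\alpha\in[0,1/2]$, even with $\tilde C_n$ deleted.

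*Remark 2.2.* Comparing (2.8) with (1.1) gives exact asymptotic minimaxity for every $\alpha\in[0,1)$. This includes the calibration $\alpha=1/2$ of van der Pas et al. (2014), at which (1.3) exceeds the minimax risk by the factor $1+2/\sqrt\pi$.

## 3 Adaptation to Unknown Sparsity

When $s_n$ is unknown, Zhai and Ročková give $\tau$ the exponential density $ne^{-n\tau}$ on $(0,\infty)$. Let $\hat p_{\mathrm H}$ be the resulting predictive density. They work on the theta-min class
$$
\Theta_n(s_n,c)=\big\{\boldsymbol\theta\in\Theta_n(s_n):\ |\theta_i|>c\sqrt{2\log n}\ \text{ whenever }\theta_i\ne0\big\}.
$$
Their Theorem 3.1 states that for $c>\sqrt6$ and a universal constant $C$, in the sparse limit $s_n/n\to0$,
$$
\sup_{\boldsymbol\theta\in\Theta_n(s_n,c)}\rho_n(\boldsymbol\theta,\hat p_{\mathrm H})\le C\,\frac{s_n\sqrt{L_n}}{1+r}\,(1+o(1)). \tag{3.1}
$$

The next lemma reduces the hierarchical problem to the function $D_\tau$ at the oracle scale. It makes no assumption on the sizes of the signals.

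**Lemma 3.1 (Cost of adaptation).** *Let $1\le s_n\le n$ and $\tau_0=s_n/n$. For every $\boldsymbol\theta\in\Theta_n(s_n)$,*
$$
\rho_n(\boldsymbol\theta,\hat p_{\mathrm H})\le\sum_{i:\,\theta_i\ne0}D_{\tau_0}(\theta_i)+(7+2b+2\log b)\,s_n .
$$

The proof is in Appendix C. Combining this with Lemma 2.3 gives both parts of the following theorem.

**Theorem 3.1.** *(i) For all $r>0$ and $1\le s_n\le n$,*
$$
\sup_{\boldsymbol\theta\in\Theta_n(s_n)}\rho_n(\boldsymbol\theta,\hat p_{\mathrm H})\le\frac{s_n}{1+r}\{L_n+\log(1+L_n)\}+(10+2b+5\log b)\,s_n .
$$
*(ii) For fixed $r>0$ and $c>1$, as $s_n/n\to0$,*
$$
\sup_{\boldsymbol\theta\in\Theta_n(s_n,c)}\rho_n(\boldsymbol\theta,\hat p_{\mathrm H})\le\{7+2b+5\log b+o(1)\}\,s_n .
$$

The proof is in Appendix D.

*Remark 3.1.* Since $L_n\to\infty$, part (ii) implies (3.1) with any $C>0$. It lowers the order from $s_n\sqrt{L_n}$ to $s_n$ and relaxes $c>\sqrt6$ to $c>1$. By part (i) and (1.1), the rule $\hat p_{\mathrm H}$, which does not depend on $s_n$, attains the exact asymptotic minimax risk over the full class $\Theta_n(s_n)$. To our knowledge, this conclusion is new.

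## 4 Concluding Remarks

The Horseshoe enters these proofs only as a scale family whose marginals satisfy Lemma 2.2. Any scale family satisfying (2.2) and (2.3) with other numerical constants (in (2.2), a constant multiplying $\tau$) obeys the same risk bounds, up to the constants in the remainders.

We have not optimized the remainders, and we do not claim that the range $\alpha<1$ is maximal. Under quadratic loss, the corresponding boundary is $\alpha=3/2$ (Han, 2026).

## Appendix A: Proofs of the Lemmata in Section 2

### A.1 Proof of Lemma 2.1

Put $\boldsymbol w=v\boldsymbol y+(1-v)\tilde{\boldsymbol y}$. Completing the square gives
$$
\|\boldsymbol y-\boldsymbol\mu\|^2+\frac{\|\tilde{\boldsymbol y}-\boldsymbol\mu\|^2}r=\|b\boldsymbol w-b\boldsymbol\mu\|^2+\frac{\|\tilde{\boldsymbol y}-\boldsymbol y\|^2}{1+r}.
$$
Hence $\phi(\boldsymbol y-\boldsymbol\mu)\,\phi_r(\tilde{\boldsymbol y}-\boldsymbol\mu)=h\,\phi(b\boldsymbol w-b\boldsymbol\mu)$, where $h=h(\boldsymbol y,\tilde{\boldsymbol y})>0$ does not depend on $\boldsymbol\mu$. Integrating against $\Pi$ shows that $\hat p_\Pi(\tilde{\boldsymbol y}\mid\boldsymbol y)=hM_b(b\boldsymbol w)/M_1(\boldsymbol y)$. The same factorization at $\boldsymbol\mu=\boldsymbol\theta$ then gives
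$$
\frac{\phi_r(\tilde{\boldsymbol y}-\boldsymbol\theta)}{\hat p_\Pi(\tilde{\boldsymbol y}\mid\boldsymbol y)}=\frac{M_1(\boldsymbol y)}{M_b(b\boldsymbol w)}\cdot\frac{\phi(b\boldsymbol w-b\boldsymbol\theta)}{\phi(\boldsymbol y-\boldsymbol\theta)} .
$$
Take logarithms and expectations. Both $\boldsymbol Y-\boldsymbol\theta$ and $b(\boldsymbol W-\boldsymbol\theta)$ are standard Gaussian, so the last factor contributes zero and the first gives the claim.

All these expectations are finite. Indeed, if $\Pi(\|\boldsymbol\mu\|\le R)\ge\frac12$, then $\frac12(2\pi)^{-n/2}e^{-(\|\boldsymbol x\|+aR)^2/2}\le M_a(\boldsymbol x)\le1$. ∎

### A.2 Proof of Lemma 2.2

Let $t=y^2/2$. The usual substitution $u=\lambda^2\tau^2/(1+\lambda^2\tau^2)$ (Carvalho et al., 2010; van der Pas et al., 2014) gives $\phi_{1+\lambda^2\tau^2}(y)=\sqrt{1-u}\,e^{tu}\phi(y)$, and so
$$
\frac{m_\tau(y)}{\phi(y)}=\int_0^1e^{tu}g(u)\,du,\qquad g(u)=\frac{\tau}{\pi\sqrt u\,\{u+\tau^2(1-u)\}}.
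$$
At $y=0$ this reads $\int_0^1g=\mathbb E(1+\lambda^2\tau^2)^{-1/2}$. That expectation is at most $1$. It is at least $\mathbb E(1+\lambda^2\tau^2)^{-1}$, which equals $1/(1+\tau)$ by partial fractions. Together with the formula for $g$, this gives
$$
\frac1{1+\tau}\le\int_0^1g\le1,\qquad\frac{\tau}{\pi(1+\tau^2)}\le g(u)\le\frac\tau\pi\,u^{-3/2}. \tag{A.1}
$$
Next let $q=\int_0^1e^{-t(1-u)}du$. Then $e^{-t}\le q\le1$ and $y^2q=2(1-e^{-t})$, so
$$
1\le(1+y^2)\,q\le3. \tag{A.2}
$$

*Lower bounds.* Since $e^{tu}\ge1$, the first part of (A.1) gives (2.2). The second part, with (A.2), gives
$$
\sqrt{2\pi}\,m_\tau(y)\ge\frac{\tau q}{\pi(1+\tau^2)}\ge\frac1{\pi(1+\tau^2)}\cdot\frac\tau{1+y^2}.
$$
Now $e^{-f_\tau(y)}=\max\{e^{-t},\tau/(1+y^2)\}$ and $1+\tau\le\pi(1+\tau^2)$. The last display and (2.2) therefore prove the left inequality in (2.3).

*Upper bound.* By (A.1), and because $k+1\le4(k-\frac12)$ for $k\ge1$,
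$$
\frac{m_\tau(y)}{\phi(y)}-1\le\frac\tau\pi\int_0^1\frac{e^{tu}-1}{u^{3/2}}\,du=\frac\tau\pi\sum_{k\ge1}\frac{t^k}{k!\,(k-\frac12)}\le\frac{4\tau}\pi\sum_{k\ge0}\frac{t^k}{(k+1)!}=\frac{4\tau}\pi\,e^tq .
$$
By (A.2), it follows that
$$
\sqrt{2\pi}\,m_\tau(y)\le e^{-t}+\frac{12}\pi\cdot\frac\tau{1+y^2}\le5e^{-f_\tau(y)}.\qquad∎
$$

### A.3 Proof of Lemma 2.3

We integrate a derivative along the path from $\theta$ to $b\theta$. This is similar in spirit to the interpolation over variances in George et al. (2006) and Brown et al. (2008).

Since $D_\tau$ is even and $D_\tau(0)=0$, we may take $\theta>0$. The function $f_\tau$ is Lipschitz, so Fubini's theorem gives
$$
D_\tau(\theta)=\int_\theta^{b\theta}\mathbb Ef_\tau'(a+Z)\,da .
$$
Fix $a>0$ and put $X=a+Z$ and $T=\zeta+Z$. Almost surely,
$$
f_\tau'(X)\le X\,\mathbf 1\{|X|<\zeta\}+\frac{2|X|}{1+X^2}.
$$
We have $\mathbb E[Z\,\mathbf 1\{|X|<\zeta\}]=\phi(\zeta+a)-\phi(\zeta-a)\le0$, a sign that Zhai and Ročková also use. So the first term has mean at most $a\,\mathbb P(X<\zeta)$, which equals $a\,\mathbb P(T>a)$ by the symmetry of $Z$.

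For the second term, $a\le|X|+|Z|$ gives $2a|X|/(1+X^2)\le2+|Z|$. Its mean is therefore at most $3/a$. Thus
$$
\mathbb Ef_\tau'(a+Z)\le a\,\mathbb P(T>a)+\frac3a,
$$
and integrating over $a$ gives
$$
D_\tau(\theta)\le\mathbb E\int_\theta^{b\theta}a\,\mathbf 1\{a<T\}\,da+3\log b .
$$
The inner integral vanishes unless $T>\theta$. In that case let $U=\min(T,b\theta)>0$. Then $\theta^2\ge vU^2$, so the integral equals
$$
\frac{U^2-\theta^2}2\le\frac{1-v}2\,U^2\le\frac{1-v}2\,T^2 .
$$
This proves (2.5). Finally, (2.4) gives $\frac12\mathbb ET^2=\frac12(\zeta^2+1)\le\ell(\tau)+3$, which proves (2.6). ∎

## Appendix B: Proof of Theorem 2.1

### B.1 Signal Case: $\theta\ne0$

In (2.1), apply the upper bound of (2.3) to $m_\tau$ and the lower bound to $m_{b\tau}$. Since $f_{b\tau}\le f_\tau$ and $1+b^2\tau^2\le2b^2$, we obtain
$$
\rho(\theta,\hat p_\tau)\le D_\tau(\theta)+\log(10\pi b^2)\le\frac{\ell(\tau)}{1+r}+7+5\log b . \tag{B.1}
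$$
The last step uses (2.6) and $\log(10\pi)<4$.

### B.2 Noise Case: $\theta=0$

We follow the argument of Mukherjee and Johnstone (2022) for priors with an atom at zero, with (2.2) in place of the atom. Since $\mathbb E[m_\tau(Z)/\phi(Z)]=1$, Jensen's inequality and (2.2) give
$$
\rho(0,\hat p_\tau)=\mathbb E\log\frac{m_\tau(Z)}{\phi(Z)}+\mathbb E\log\frac{\phi(Z)}{m_{b\tau}(Z)}\le0+\log(1+b\tau)\le b\tau. \tag{B.2}
$$

### B.3 Conclusion

The right sides of (B.1) and (B.2) are positive. Summing (B.1) over at most $s_n$ coordinates and (B.2) over at most $n$ coordinates gives (2.7).

If $L_n\ge1$ and $\alpha\in[0,1)$, then $\tau_{n,\alpha}=e^{-L_n}L_n^\alpha$ lies in $[e^{-L_n},1]$. Hence $\ell(\tau_{n,\alpha})\le L_n+\log(1+L_n)$. Since $n\tau_{n,\alpha}=s_nL_n^\alpha$, (2.8) follows. ∎

## Appendix C: Proof of Lemma 3.1

Two devices below also appear in Zhai and Ročková's analysis of the posterior of $\tau$. One is the unit mean of the null likelihood ratios, and the other is the restriction of $\tau$ to $[\tau_0,2\tau_0]$. Here we apply them directly to the two marginals in Lemma 2.1.

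Write $s=s_n$, and choose a set $S$ of exactly $s$ indices containing the support of $\boldsymbol\theta$. Under the hierarchical prior,
$$
M_a(\boldsymbol x)=\int_0^\infty\prod_{i=1}^nm_{a\tau}(x_i)\;ne^{-n\tau}\,d\tau .
$$
We compare both $M_1$ and $M_b$ with
$$
Q(\boldsymbol x)=\prod_{i\in S}\frac{e^{-f_{\tau_0}(x_i)}}{\sqrt{2\pi}}\prod_{i\notin S}\phi(x_i).
$$
By Lemma 2.1 and the definition of $D_{\tau_0}$,
$$
\rho_n(\boldsymbol\theta,\hat p_{\mathrm H})=\sum_{i:\,\theta_i\ne0}D_{\tau_0}(\theta_i)+\mathbb E\log\frac{M_1}Q(\boldsymbol\theta+\boldsymbol Z)-\mathbb E\log\frac{M_b}Q(b\boldsymbol\theta+\boldsymbol Z). \tag{C.1}
$$

*Upper bound on $M_1$.* For every $\tau>0$ we have $e^{-f_\tau}\le\max(1,\tau/\tau_0)\,e^{-f_{\tau_0}}$. So (2.3) gives
$$
\frac{M_1}Q(\boldsymbol\theta+\boldsymbol Z)\le5^s\int_0^\infty\big\{1+(\tau/\tau_0)^s\big\}\prod_{i\notin S}\frac{m_\tau(Z_i)}{\phi(Z_i)}\;ne^{-n\tau}\,d\tau .
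$$
For each $\tau$ the product has mean one. Also $\int_0^\infty(\tau/\tau_0)^sne^{-n\tau}d\tau=s!/s^s\le1$. By Tonelli's theorem and Jensen's inequality,
$$
\mathbb E\log\frac{M_1}Q(\boldsymbol\theta+\boldsymbol Z)\le s\log5+\log2 . \tag{C.2}
$$

*Lower bound on $M_b$.* Restrict the integral to $\tau\in[\tau_0,2\tau_0]$, which has prior mass $e^{-s}-e^{-2s}\ge e^{-s}/2$. On this interval,
$$
f_{b\tau}\le f_{\tau_0},\qquad1+b^2\tau^2\le5b^2,\qquad(1+b\tau)^n\le e^{2bs}.
$$
Using (2.3) for $i\in S$ and (2.2) for $i\notin S$, we get, for every $\boldsymbol x$,
$$
\frac{M_b}Q(\boldsymbol x)\ge\frac12\,e^{-s}\,(5\pi b^2)^{-s}\,e^{-2bs}. \tag{C.3}
$$

By (C.2) and (C.3), the last two terms of (C.1) together contribute at most
$$
\log4+s\{\log(25\pi)+1+2b+2\log b\}\le(7+2b+2\log b)\,s,
$$
where we used $s\ge1$ and $\log(100\pi)<6$. ∎

## Appendix D: Proof of Theorem 3.1

For part (i), insert (2.6) into Lemma 3.1 and use $\ell(\tau_0)=L_n+\log(1+L_n)$.

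For part (ii), let $\zeta=\zeta_{\tau_0}$ and $\delta=(c-1)/2$. By (2.4), $\zeta\le(1+o(1))\sqrt{2L_n}$. Every nonzero coordinate of $\boldsymbol\theta\in\Theta_n(s_n,c)$ satisfies $|\theta_i|>c\sqrt{2L_n}$, because $\log n\ge L_n$. So for large $n$ we have $|\theta_i|-\zeta\ge\delta\sqrt{2L_n}$, uniformly over the class.

The Cauchy–Schwarz inequality and the bound $\mathbb P(Z>x)\le e^{-x^2/2}$ for $x\ge0$ now give
$$
\mathbb E\big[(\zeta+Z)^2\,\mathbf 1\{\zeta+Z>|\theta_i|\}\big]\le\big\{\mathbb E(\zeta+Z)^4\big\}^{1/2}e^{-\delta^2L_n/2}=O\big(L_ne^{-\delta^2L_n/2}\big)=o(1).
$$
By (2.5), $D_{\tau_0}(\theta_i)\le3\log b+o(1)$ uniformly. Lemma 3.1 completes the proof. ∎
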